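\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
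\newcommand{\B}{\mathcal{B}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\Rie}{\mathcal{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\Gen}{\mathsf{G}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Strong approximation of stochastic vertex models]{Strong Approximation of Stochastic Vertex Models\\ by the Stochastic Telegraph Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic six vertex model in which a line turns with probability of order $1/L$. On a box of side $L$ the height fluctuates on the scale $\sqrt L$, and the rescaled fluctuation is known to converge in law to the solution of the stochastic telegraph equation. For boundary data within bounded distance of a given profile, we couple the two fields so that the error in the height is $O(\log^6L)$, uniformly over the box. No coupling achieves $o(\log L)$. The proof does not use integrability. It applies to every stochastic vertex model with finitely many edge states and rare transitions whose rates are Lipschitz in the position, and the limit is then a linear stochastic hyperbolic system.
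\end{abstract}
\maketitle

\section{Introduction}
The stochastic six vertex (S6V) model is a random collection of up-right lines on $\Z_{>0}^2$, with at most one line on each edge. Lines enter from the two axes at prescribed, deterministic places, and the vertices are sampled one antidiagonal after another. A line that reaches a vertex alone goes straight with probability $b_1$ if it comes from the left and with probability $b_2$ if it comes from below. Otherwise it turns. A vertex that receives no line, or two lines, has no choice to make. The height $H(i,j)$ is the number of lines on the edges $(i,j')\to(i+1,j')$, $1\le j'\le j$, minus the number of lines that enter from the horizontal axis in the columns $1,\ldots,i$. All height functions are extended to real arguments by bilinear interpolation.

The model goes back to \cite{GS92}. For fixed weights it has Tracy--Widom fluctuations \cite{BCG16}, and under weak asymmetry it converges to the KPZ equation \cite{CGST20}. Our subject is the scaling of Borodin and Gorin \cite{BG19},
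\begin{align*}
	b_1=e^{-\beta_1/L},\qquad b_2=e^{-\beta_2/L},\qquad H_L(x,y):=H(Lx,Ly),
\end{align*}
where $\beta_1\ne\beta_2$ are positive constants and $L$ is a large integer. We work on $[0,1]^2$. Larger squares are reached by multiplying $L,\beta_1,\beta_2$ by the same integer.

Put $\q:=e^{\beta_1-\beta_2}$ and $\phi_L:=\q^{H_L/L}$. A \emph{boundary profile} is a Lipschitz function $\sh$ on the two axes with $\sh(0,0)=0$ and $-\partial_x\sh,\partial_y\sh\in[0,1]$. These are exactly the possible limits of $H_L/L$ on the axes. Extend $\sh$ to the square so that $\Phi:=\q^{\sh}$ solves the telegraph equation $\partial_{xy}\Phi+\beta_2\partial_x\Phi+\beta_1\partial_y\Phi=0$. With $\xi$ a white noise, the stochastic telegraph equation (STE) is
\begin{align*}
	&\partial_{xy}U+\beta_2\partial_xU+\beta_1\partial_yU=\sqrt D\,\xi,\qquad U(x,0)=U(0,y)=0,\\
	&D:=(\beta_1+\beta_2)\,\partial_x\Phi\,\partial_y\Phi+(\beta_2-\beta_1)\,\Phi\,(\beta_2\partial_x\Phi-\beta_1\partial_y\Phi).
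\end{align*}
Its solution is the Gaussian field
\begin{align}\label{eq:U}
	U(x,y)=\int_0^x\!\!\int_0^y\Rie(x-x',y-y')\sqrt{D(x',y')}\,\xi(dx',dy'),
	\quad \Rie(x,y):=e^{-\beta_1x-\beta_2y}\sum_{k\ge0}\frac{(\beta_1\beta_2xy)^k}{k!^2}.
\end{align}
Set $\widetilde U:=U/((\beta_1-\beta_2)\Phi)$.

Shen and Tsai \cite{ST19} proved that $\sqrt L(\phi_L-\Ex\phi_L)\to U$ and $(H_L-\Ex H_L)/\sqrt L\to\widetilde U$ in finite dimensional distributions. This had been conjectured in the first version of \cite{BG19}, whose final version contains a second proof. Lin \cite{Lin20} obtained convergence in the uniform topology for piecewise $C^1$ boundary profiles, and extended it to the integrable higher spin models. These theorems give no rate. Their proofs rest on a four point relation for $\phi_L$, which comes from the special form of the weights.

Our first result compares the two fields pathwise. Write $|\cdot|_\infty$ for the supremum norm on $[0,1]^2$. Let $\delta\in[1/L,1]$ be the larger of $1/L$ and the supremum of $|H_L/L-\sh|$ over the bottom and left sides of the square. For $s\ge1$ put
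\begin{align*}
	\e_L(s):=\frac{\log^6L}{\sqrt L}+\sqrt{\delta\,\big(s+\log(1/\delta)\big)}.
\end{align*}

\begin{thm}\label{thm:main}
\textup{(a)} For all large $L$, all boundary data and all boundary profiles, there is a coupling of $H$ and $U$ with the following property. For any $m,s\ge1$, with probability at least $1-c(m)L^{-m}-e^{-s}$,
\begin{align*}
	\big|\tfrac1{\sqrt L}(H_L-\Ex H_L)-\widetilde U\big|_\infty+\big|\sqrt L(\phi_L-\Ex\phi_L)-U\big|_\infty\le c(m)\,\e_L(s).
\end{align*}
The constant $c(m)$ depends only on $m,\beta_1,\beta_2$.

\textup{(b)} Fix a boundary profile for which $D$ is not almost everywhere zero. There is $c_*>0$ such that, for any boundary data and any couplings,
\begin{align*}
	\Pr\big[\,|H_L-\Ex H_L-\sqrt L\,\widetilde U|_\infty\ge c_*\log L\,\big]\longrightarrow1\quad\text{as }L\to\infty.
\end{align*}
\end{thm}

Every profile can be rounded to boundary data with $\delta\le2/L$. Taking $s=m\log L$ in (a), and combining (b) with Strassen's characterization of the L\'evy--Prokhorov distance, we obtain the quantitative statements in the following corollary. Its first statement follows by taking $s=\delta^{-1/2}$.

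\begin{cor}\label{cor:main}
Fix a boundary profile. If $\delta\to0$, both fluctuation fields converge in law in $C([0,1]^2)$. If $\delta=O(1/L)$, then for each $m$, with probability $1-O(L^{-m})$,
\begin{align*}
	H_L=\Ex H_L+\sqrt L\,\widetilde U+O(\log^6L)\quad\text{uniformly on }[0,1]^2.
\end{align*}
If moreover $D$ is not almost everywhere zero, the L\'evy--Prokhorov distance between the laws of $(H_L-\Ex H_L)/\sqrt L$ and $\widetilde U$ lies between constant multiples of $L^{-1/2}\log L$ and $L^{-1/2}\log^6L$.
\end{cor}

Theorem~\ref{thm:main}(a) is a special case of a result that needs no algebraic relation among the weights.

\begin{defn}\label{defn:model}
Let each edge carry a state from a finite set $S$, with deterministic states on the edges that enter $\{1,\ldots,L\}^2$. A \emph{transition} is a tuple $r=(r_1,r_2,r_3,r_4)\in S^4$ with $(r_1,r_2)\ne(r_3,r_4)$. A vertex $z$ that receives $r_1$ from the left and $r_2$ from below sends $r_3$ to the right and $r_4$ upward with probability $\pi_{z,r}$. With the remaining probability both states go straight. We assume that
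\begin{align}\label{eq:assume}
	|L\pi_{z,r}-\beta_r(z/L)|\le c_0/L
\end{align}
for some $c_0$-Lipschitz functions $\beta_r:[0,1]^2\to[0,c_0]$.

Identify a state $a$ with the basis vector $\be_a\in\R^S$. Let $\eta(i,j)$ and $\zeta(i,j)$ be the states of the horizontal and vertical edges leaving $(i,j)$, so that $\eta(0,j)$ and $\zeta(i,0)$ are the boundary data. Define the $\R^S\times\R^S$-valued fields
\begin{align*}
	\bH(i,j):=\Big(\sum_{j'=1}^j\eta(i,j'),\ \sum_{i'=1}^i\zeta(i',j)\Big),\qquad
	\h^L(x,y):=\tfrac1L\bH(Lx,Ly),\qquad \bU^L:=\sqrt L(\h^L-\Ex\h^L).
\end{align*}
\end{defn}

We write $f=(f_1,f_2)$ for the two halves of such a field, and use superscripts for coordinates in $\R^S$. Put $\nu_r:=(\be_{r_3}-\be_{r_1},\be_{r_4}-\be_{r_2})$. A boundary profile is now a pair of Borel functions $u_0,v_0$ from $[0,1]$ to the probability vectors in $\R^S$. It determines densities $u,v$ and a limit shape $\h$ through
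\begin{align}\label{eq:hydro}
	(\partial_xu,\partial_yv)=\sum_r\nu_r\beta_ru^{r_1}v^{r_2},\quad u(0,y)=u_0(y),\quad v(x,0)=v_0(x),\quad
	\h:=\Big(\int_0^yu\,dy',\int_0^xv\,dx'\Big).
\end{align}
With independent white noises $\xi_r$, set
\begin{align*}
	\B(f,g)(x,y):=\sum_r\nu_r\int_0^x\!\!\int_0^y\beta_r\,\partial_yf_1^{r_1}\,\partial_xg_2^{r_2},\qquad
	\bW(x,y):=\sum_r\nu_r\int_0^x\!\!\int_0^y\sqrt{\beta_ru^{r_1}v^{r_2}}\,\xi_r.
\end{align*}
The role of the STE is played by the linear hyperbolic system
\begin{align}\label{eq:system}
	\bU=\B(\bU,\h)+\B(\h,\bU)+\bW,
\end{align}
where the derivatives of $\bU$ are removed by integration by parts. Both \eqref{eq:hydro} and \eqref{eq:system} have unique solutions (Lemma~\ref{lem:pde}). Define $\delta$ and $\e_L(s)$ as before, with the largest coordinate of $|\h^L-\h|$ in place of $|H_L/L-\sh|$.

\begin{thm}\label{thm:general}
Assume \eqref{eq:assume}. For all large $L$, all boundary data and all boundary profiles, we have $|\Ex\h^L-\h|_\infty\le c\delta$, and there is a coupling of the model with $\bU$ such that
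\begin{align*}
	\Pr\big[\,|\bU^L-\bU|_\infty>c(m)\,\e_L(s)\,\big]\le c(m)L^{-m}+e^{-s}\qquad\text{for all }m,s\ge1.
\end{align*}
Apart from $m$, the constants depend only on $|S|$ and $c_0$.
\end{thm}

For an observable that involves finitely many points, the logarithms disappear. Let $d_{\mathrm W}$ denote the $1$-Wasserstein distance between laws on $\R$.

\begin{thm}\label{thm:point}
In the setting of Theorem~\ref{thm:general}, let $\Lambda$ be a finite linear combination of point evaluations of coordinates, with $\sigma_0^2:=\Var(\Lambda\bU)>0$. Then $d_{\mathrm W}(\Lambda\bU^L,\Lambda\bU)\le c(\Lambda,\sigma_0)\sqrt\delta$.
\end{thm}

For $\delta=O(1/L)$ this is the rate $L^{-1/2}$. It cannot be improved, because each coordinate of $\bU^L(1,1)$ takes values in a lattice of spacing $L^{-1/2}$.

\begin{rmk}
Condition \eqref{eq:assume} holds for the six vertex model with arbitrary Lipschitz rates $\beta_1(x,y),\beta_2(x,y)\ge0$, for colored models with an arbitrary rate for each ordered pair of colors, and for models in which lines are created or annihilated. It also holds for the higher spin models of \cite{Lin20}, whose weights are analytic in $1/L$ and trivial at $1/L=0$. The covariance of $\bU$ is allowed to degenerate in Theorem~\ref{thm:general}. We do not determine the optimal power of $\log L$: for the S6V model our results place it in $[1,6]$.
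\end{rmk}

Couplings with logarithmic error originate in the work of Koml\'os, Major and Tusn\'ady \cite{KMT75}. Two-parameter versions for independent uniform samples are in \cite{Tus77,CL98,Cas09}. For density dependent Markov chains see \cite{Kur78,Pro23}, and for dependent random fields see \cite{BK26}.

Our proof has two parts. First we show that the height is, up to an error $O(\log^5L)$, a linear function of a martingale noise. As in \cite{ST19}, the gradients of the mean height converge only weakly, and integration by parts compensates for this. Then we couple the noise with a Gaussian one. The difficulty is that the conditional variance of the noise at a vertex is random, depends on the past, and has a mean that may be rough or zero. We interpolate between the two laws, write the interpolation as a continuity equation by means of a Stein identity, and follow the flow. The velocity field is not unique, and a triangular truncation gives one that is small in every fixed direction.

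Stein's method was brought to strong approximation by Chatterjee \cite{Cha12}. Transport along a Gaussian interpolation is used in \cite{LNP15}, and the treatment of jumps by a Hermite expansion follows \cite{Bon20}; see also \cite{FK23}. The proof of Theorem~\ref{thm:point} is in the spirit of \cite{Cha08}, and Theorem~\ref{thm:main}(b) is an argument of Erd\H os--R\'enyi type \cite{ER70}.

\section{Preliminary}\label{sec:prelim}
We work in the setting of Definition~\ref{defn:model}. The letter $c$ denotes constants that depend only on $|S|$ and $c_0$, and $L$ is larger than such a constant. Fix $m\ge1$, put
\begin{align*}
	\ell:=\log L,\qquad q:=m\ell,
\end{align*}
and write $\lesssim$ for an inequality up to a factor $c(m)$. Vectors and tensors carry the Euclidean norm $|\cdot|$, and $\norm X_q:=(\Ex|X|^q)^{1/q}$. Since $m$ is arbitrary, an estimate proved for $q$ also holds for $2q$. Markov's inequality gives $\Pr[|X|>e\norm X_q]\le L^{-m}$. A maximum over $cL^2$ variables costs only a factor $c$ in $\norm{\cdot}_q$.

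\subsection{The limiting equations}
For Lipschitz $\varphi$ and continuous $f$, we read $\int_0^y\varphi\,\partial_yf$ as $\varphi f|_0^y-\int_0^y\varphi'f$. Call $\g=(\int_0^y\hat u\,dy',\int_0^x\hat v\,dx')$ \emph{regular} if $\hat u,\hat v$ are Borel and bounded by $c$, $\hat u$ is $c$-Lipschitz in $x$, and $\hat v$ is $c$-Lipschitz in $y$. Let $C_0$ be the space of continuous $\R^S\times\R^S$-valued functions on $[0,1]^2$ that vanish on the axes. For regular $\g$, the operator
\begin{align*}
	\Lin_\g f:=\B(f,\g)+\B(\g,f)
\end{align*}
is then defined on $C_0$. Let $\osc_\delta f$ be the supremum of $|f(z)-f(z')|$ over points that are within $\delta$ of each other in each coordinate. For $f\in C_0$ we have $\delta|f|_\infty\le2\osc_\delta f$.

\begin{lem}\label{lem:pde}
\textup{(a)} The system \eqref{eq:hydro} has a unique Borel solution with values in the probability vectors. It has the form $u=u_0(y)P_1(x,y)$, $v=v_0(x)P_2(x,y)$, where $P_1,P_2$ are stochastic matrices that are $c$-Lipschitz in $(x,y)$. In particular $\h$ is regular.

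\textup{(b)} For regular $\g$ and $w\in C_0$, the equation $f=\Lin_\g f+w$ has a unique solution $f=:\Sol_\g w$ in $C_0$. It satisfies $|f|_\infty\le c|w|_\infty$ and $\osc_\delta f\le c\osc_\delta w$.

\textup{(c)} Let $\varphi$ be $c$-Lipschitz on $[0,1]$ with $|\varphi|\le c\delta$, and let $g$ be bounded and Borel. Then $|\int_0^yg\varphi'|\le c(\osc_\delta g+\delta|g|_\infty)$ for all $y\in[0,1]$.
\end{lem}
\begin{proof}
We use the weighted norm
\begin{align}\label{eq:weighted}
	\sup_{x,y}e^{-\gamma(x+y)}|f(x,y)|,
\end{align}
with $\gamma$ a large constant. Integration from $0$ in either variable has norm at most $1/\gamma$.

(a) The system reads $\partial_xu=u\Gen_1(v)$, $\partial_yv=v\Gen_2(u)$. The matrices $\Gen_1,\Gen_2$ are linear in their arguments, Lipschitz in $(x,y)$, and are Markov generators when the arguments are nonnegative. Freeze the arguments and solve the two linear equations. This map preserves probability vectors, and by Duhamel's formula it is a contraction for \eqref{eq:weighted}. At the fixed point, $u$ is Lipschitz in $x$ and $v$ is Lipschitz in $y$. Let $\partial_xP_1=P_1\Gen_1(v)$, $P_1(0,y)=\mathrm{Id}$. The coefficient is bounded and Lipschitz in $y$, so $P_1$ is Lipschitz in both variables. The matrix $P_2$ is defined symmetrically.

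(b) We have $|\B(f,\g)(x,y)|\le c\int_0^x\sup_{y'\le y}|f(x',y')|\,dx'$, and a symmetric bound for $\B(\g,f)$. So $\Lin_\g$ has norm at most $1/2$ for \eqref{eq:weighted}. This gives existence, uniqueness and the first bound. For $|y-y'|\le\delta$ the equation gives
\begin{align*}
	|f(x,y)-f(x,y')|\le\osc_\delta w+c\delta|f|_\infty+c\int_0^x|f(x',y)-f(x',y')|\,dx'.
\end{align*}
Apply Gronwall's lemma, and argue in the same way for increments in $x$.

(c) Replace $g$ by its piecewise linear interpolation with mesh $1/\lceil1/\delta\rceil$, at a cost $c\osc_\delta g$. The interpolation has slope at most $2\osc_\delta g/\delta$. Now integrate by parts.
\end{proof}

In this notation $\bU=\Sol_\h\bW$.

\subsection{Graphical construction}
Let $E$ be the set of pairs $e=(z,r)$ of a vertex in $\{1,\ldots,L\}^2$ and a transition, and write $z(e):=z$. Order $E$ by the antidiagonal of $z$, then by $z$, then by a fixed order of the transitions. Let $\omega_e$, $e\in E$, be independent Bernoulli variables with means
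\begin{align*}
	p_{z,r}:=\frac{\pi_{z,r}}{1-\sum_{r'}\pi_{z,r'}}=\frac{\beta_r(z/L)}L+O(L^{-2})\le\frac12,
\end{align*}
where $r'$ runs over the earlier transitions with the same input as $r$. Let $\chi_{z,r}$ be the indicator that the input at $z$ is $(r_1,r_2)$ and that $\omega_{z,r'}=0$ for all these $r'$. Perform $r$ at $z$ when $\chi_{z,r}\omega_{z,r}=1$. This produces the model of Definition~\ref{defn:model}, and defines it for every $\omega\in\{0,1\}^E$. The variable $\chi_e$ is measurable with respect to $\F_{e-}:=\sigma(\omega_g:g<e)$. Hence
\begin{align*}
	M_e:=\chi_e(\omega_e-p_e)
\end{align*}
are martingale differences, with variances $\lambda_e:=p_e(1-p_e)\Ex\chi_e$.

Call $z$ \emph{marked} if $\omega_{z,r}=1$ for some $r$. An up-right lattice path is \emph{open} if it changes direction only at marked vertices. Write $h\lto g$ if $z(h)=z(g)$ or an open path leads from $z(h)$ to $z(g)$. This relation does not depend on the marks at $z(h)$ and $z(g)$. We have the following locality property:
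\begin{align}\label{eq:local}
	\text{flipping $\omega_h$ can change the state of an edge only if an open path from $z(h)$ ends with that edge.}
\end{align}
Indeed, at a vertex other than $z(h)$, a change on an outgoing edge requires a change on an incoming edge, and at an unmarked vertex the two edges must be collinear. In particular, flipping $\omega_h$ can change $\chi_g$ only if $h\lto g$. Set
\begin{align*}
	\rho_g:=\omega_g+p_g,\qquad K_h:=1+\sum_{g}\rho_g\big(\ind_{\{h\lto g\}}+\ind_{\{g\lto h\}}\big),\qquad K:=\max_hK_h.
\end{align*}
These are increasing functions of $\omega$. Since each row is an open path, $\sum_h\rho_h\le LK$.

\begin{lem}\label{lem:cluster}
We have $\Pr[K_h>t]\le ce^{-t/c}$. Consequently $\Pr[K>t]\le cL^2e^{-t/c}$, $\norm K_q\lesssim\ell$, and $\Ex[\rho_hK_h^4]\le c/L$.
\end{lem}
\begin{proof}
Explore the open paths from $z(h)$ one antidiagonal at a time. Let $N_s$ be two plus the number of marked vertices reached in steps $1,\ldots,s$. The number of edges in use grows only at a marked vertex, and then by at most one. So step $s+1$ reaches at most $N_s$ vertices. Given the past, these are marked independently, each with probability at most $c/L$. Hence $\Ex e^{\vartheta N_{s+1}}\le\Ex e^{\vartheta(1+c/L)N_s}$ for $\vartheta\in[0,1]$. Iterating $2L$ times gives $\Ex e^{N_{2L}/c}\le e^2$. At most $1+2LN_{2L}$ vertices are reached, so $\sum_g\rho_g\ind_{\{h\lto g\}}\le cN_{2L}$. Reversed paths are treated in the same way. For the last claim, note that $K_h$ changes by exactly $2$ when $\omega_h$ is flipped.
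\end{proof}

\subsection{Concentration}
For a vector-valued function $T$ of $\omega$, put $\Df_hT:=T|_{\omega_h=1}-T|_{\omega_h=0}$. We say that nonnegative functions $t_h$ of $\omega$ \emph{control} $T$ if $|\Df_hT|\le t_h|_{\omega_h=1}+t_h|_{\omega_h=0}$ for all $h\in E$.

\begin{lem}\label{lem:conc}
If the $t_h$ control $T$, then $\Ex|T-\Ex T|^2\le2\sum_h\Ex[\rho_ht_h^2]$ and
\begin{align*}
	\norm{T-\Ex T}_q\lesssim\ell\,\Big\Vert\Big(\sum_h\rho_ht_h^2\Big)^{1/2}\Big\Vert_q+\ell\,\big\Vert\max_ht_h\big\Vert_q.
\end{align*}
\end{lem}
\begin{proof}
The martingale differences of $T$ are $d_h=(\omega_h-p_h)\Ex[\Df_hT|\F_{h-}]$. For $k\ge2$ we have $\Ex|\omega_h-p_h|^k\le p_h(1-p_h)$, and therefore
\begin{align}\label{eq:dh}
	\Ex[\,|d_h|^k\,|\F_{h-}]\le2^{k-1}\Ex[\rho_ht_h^k|\F_{h-}].
\end{align}
The case $k=2$ gives the variance bound. By \cite[Theorem~4.1]{Pin94}, a martingale in a Hilbert space satisfies, for $q\ge2$ and an absolute constant $c$,
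\begin{align*}
	\Big\Vert\sum_hd_h\Big\Vert_q\le c\sqrt q\,\Big\Vert\sum_h\Ex[\,|d_h|^2|\F_{h-}]\Big\Vert_{q/2}^{1/2}+cq\,\big\Vert\max_h|d_h|\big\Vert_q.
\end{align*}
In the first term use \eqref{eq:dh} and the dual form of Doob's inequality, $\norm{\sum_h\Ex[a_h|\F_{h-}]}_{q/2}\le\frac q2\norm{\sum_ha_h}_{q/2}$ for $a_h\ge0$. In the second, \eqref{eq:dh} with $k=q$ gives $\sum_h\Ex|d_h|^q\le2^q|E|\,\Ex\max_ht_h^q$, and $|E|^{1/q}\le c$.
\end{proof}

\section{Proof of Theorems~\ref{thm:general} and \ref{thm:main}}\label{sec:pfmain}
For $z=(i,j)$ let $\square_z:=(\frac{i-1}L,\frac iL]\times(\frac{j-1}L,\frac jL]$. For a real array $a=(a_e)_{e\in E}$, let $\I[a]\in C_0$ be the bilinear interpolation of
\begin{align*}
	\I[a](\tfrac iL,\tfrac jL):=\frac1{\sqrt L}\sum_r\nu_r\sum_{z\in[1,i]\times[1,j]}a_{z,r}.
\end{align*}
Let $Z=(Z_e)_{e\in E}$ denote independent centered Gaussian variables with variances $\lambda_e$, and put $\bar\h:=\Ex\h^L$. The theorems rest on two propositions, which are proved in Sections~\ref{sec:lin} and \ref{sec:noise}.

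\begin{prop}\label{prop:lin}
\textup{(a)} The function $\bar\h$ is regular, $|\bar\h-\h|_\infty\le c\delta$, and $|\Sol_{\bar\h}w-\Sol_\h w|_\infty\le c\osc_\delta w$ for all $w\in C_0$.

\textup{(b)} There is a coupling of $Z$ and $\bW$, jointly Gaussian, such that $\Ex|\I[Z](x,y)-\bW(x,y)|^2\le c\delta$ for all $(x,y)$.

\textup{(c)} We have $\bU^L=\Sol_{\bar\h}(\I[M]+\Err)$, where $\norm{\,|\Err|_\infty}_q\lesssim\ell^5/\sqrt L$. Also $\norm{\,|\bU^L|_\infty}_q\lesssim\ell^{5/2}$.
\end{prop}

\begin{prop}\label{prop:noise}
Let $d\ge1$, and let $\Delta_e\in\R^d$, $e\in E$, be deterministic with $|\Delta_e|\le1$. There is a coupling of $\omega$ and $Z$ such that, for every $m\ge1$ and every unit vector $\theta\in\R^d$,
\begin{align*}
	\Pr\Big[\,\Big|\sum_e(M_e-Z_e)\ip{\Delta_e,\theta}\Big|>c(m)\ell^4\Big]\le c(m)L^{-m}.
\end{align*}
The constants do not depend on $d$ or on the $\Delta_e$.
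\end{prop}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $n:=\lfloor\log_2L\rfloor+1$. A dyadic rectangle is a product of two sets of the form $\{k2^l+1,\ldots,(k+1)2^l\}$ with $0\le l<n$ and $0\le k<L$. Each vertex lies in $n^2$ dyadic rectangles, and $\{1,\ldots,i\}\times\{1,\ldots,j\}$ is a disjoint union of at most $n^2$ of them. Index the coordinates of $\R^d$ by pairs $(R,r')$ of a dyadic rectangle and a transition, and take the unit vectors
\begin{align*}
	\Delta_{z,r}:=n^{-1}\big(\ind_{\{z\in R,\ r=r'\}}\big)_{R,r'}.
\end{align*}
Each sum $\sum_{z\in[1,i]\times[1,j]}a_{z,r}$ equals $\sum_ea_e\ip{\Delta_e,\theta}$ for a vector $\theta=\theta(i,j,r)$ with $|\theta|\le n^2$. Proposition~\ref{prop:noise} with $m+2$ in place of $m$, and a union bound, give
\begin{align}\label{eq:MZ}
	\Pr\big[\,|\I[M-Z]|_\infty>c(m)\ell^6/\sqrt L\,\big]\le c(m)L^{-m}.
\end{align}
Glue this coupling, along $Z$, to the one in Proposition~\ref{prop:lin}(b).

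Consider the Gaussian field $\I[Z]-\bW$, and the Gaussian field $(z,z')\mapsto\bW(z)-\bW(z')$ on pairs of points within $\delta$ of each other. Both have variance at most $c\delta$. For both, the variance of an increment is at most $c$ times the distance between the parameters. By Dudley's entropy bound and Gaussian concentration, with probability at least $1-e^{-s}$,
\begin{align}\label{eq:gauss}
	|\I[Z]-\bW|_\infty+\osc_\delta\bW\le c\sqrt{\delta(s+\log(1/\delta))}.
\end{align}
Finally,
\begin{align*}
	\bU^L-\bU=\Sol_{\bar\h}\big(\Err+\I[M-Z]+(\I[Z]-\bW)\big)+(\Sol_{\bar\h}-\Sol_\h)\bW.
\end{align*}
The theorem follows from Lemma~\ref{lem:pde}(b), Proposition~\ref{prop:lin}, \eqref{eq:MZ} and \eqref{eq:gauss}.\qed

\subsection{Proof of Theorem~\ref{thm:main}(a)}
The S6V model satisfies \eqref{eq:assume} with $S=\{0,1\}$, rate $\beta_1$ for $(1,0,0,1)$, rate $\beta_2$ for $(0,1,1,0)$, and all other rates zero. Its height is $H(i,j)=\bH_1^1(i,j)-\bH_2^1(i,0)$. Take $u_0^1=\partial_y\sh(0,\cdot)$ and $v_0^1=-\partial_x\sh(\cdot,0)$, so that the two definitions of $\delta$ agree. By \eqref{eq:hydro}, the function $g:=\h_1^1(x,y)-\h_2^1(x,0)$ has $\partial_yg=u^1$, $\partial_xg=-v^1$, and
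\begin{align*}
	\partial_{xy}g+\beta_2\partial_xg+\beta_1\partial_yg+(\beta_1-\beta_2)\,\partial_xg\,\partial_yg=0.
\end{align*}
Thus $\q^g$ solves the telegraph equation, and $g=\sh$.

The two relevant vectors $\nu_r$ are $\pm\nu$, where $\nu:=(\be_1-\be_0,\be_0-\be_1)$. Hence $\bU=f\nu$ with $f=\bU_1^1$, and \eqref{eq:system} is the integrated form of
\begin{align*}
	\partial_{xy}f+\beta_2\partial_xf+\beta_1\partial_yf+(\beta_1-\beta_2)(\partial_x\sh\,\partial_yf+\partial_y\sh\,\partial_xf)=\frac{\sqrt D\,\xi}{(\beta_1-\beta_2)\Phi}
\end{align*}
for a white noise $\xi$. Here we used $D=(\beta_1-\beta_2)^2\Phi^2(\beta_1u^1v^0+\beta_2u^0v^1)$. The left side equals $\Phi^{-1}(\partial_{xy}+\beta_2\partial_x+\beta_1\partial_y)(\Phi f)$. So if $\xi$ is replaced by a bounded function, the solution is given by \eqref{eq:U} divided by $(\beta_1-\beta_2)\Phi$. Now expand $\xi$ in an orthonormal basis of bounded functions. The resulting series for $\bW$ and $U$ converge uniformly, almost surely, by the It\^o--Nisio theorem. Since $\Sol_\h$ is continuous, $f=\widetilde U$. The bound for $H_L$ is therefore a case of Theorem~\ref{thm:general}.

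Put $X:=(H_L-\Ex H_L)/\sqrt L$. Taylor's formula gives
\begin{align*}
	\sqrt L(\phi_L-\Ex\phi_L)=(\beta_1-\beta_2)\,\q^{\Ex H_L/L}X+O\big(L^{-1/2}(X^2+\Ex X^2)\big).
\end{align*}
By Proposition~\ref{prop:lin}, $\q^{\Ex H_L/L}=\Phi+O(\delta)$, and with probability at least $1-L^{-m}$ the remainder is uniformly $\lesssim\ell^5/\sqrt L$. Since $\delta|\widetilde U|_\infty\le c\osc_\delta\bW$, the bound for $\phi_L$ follows from the bound for $H_L$ and \eqref{eq:gauss}.\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}
In this proof the constants may depend on the profile. Let $k\in[1,\ell]$ be an integer, $\e:=k/L$, and $x_j:=j\e$. The variables
\begin{align*}
	G_j:=\frac1{(\beta_1-\beta_2)\Phi(x_j,1)}\int_{x_j}^{x_{j+1}}\!\!\int_0^1\Rie(0,1-y)\sqrt{D(x,y)}\,\xi(dx,dy),\qquad0\le j<\lfloor1/\e\rfloor,
\end{align*}
are independent. Their variances are at most $c\e$ and, for large $L$, add up to at least $1/c$. So at least $1/(c\e)$ of them have variance at least $\e/c$, and $\max_j|G_j|\ge\sqrt{\e\ell}/c$ with probability tending to one. Since $\Rie$ and $1/\Phi$ are Lipschitz, the Gaussian variables $\widetilde U(x_{j+1},1)-\widetilde U(x_j,1)-G_j$ have variance at most $c\e^2$. They are all bounded by $\e\ell$ with probability tending to one.

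Thus, with probability tending to one, the increment of $\sqrt L\,\widetilde U(\cdot,1)$ over some $[x_j,x_{j+1}]$ has modulus at least $c_1\sqrt{k\ell}$, where $c_1\in(0,1]$ does not depend on $k$. The corresponding increment of $H_L$ lies in $[-k,0]$, so that of $H_L-\Ex H_L$ has modulus at most $k$. Choose $k:=\lfloor c_1^2\ell/4\rfloor$. Then $c_1\sqrt{k\ell}\ge2k$, and the two fields differ by at least $k/2$ at one of the endpoints.\qed

\section{Proof of Proposition~\ref{prop:lin}}\label{sec:lin}
For $z=(i,j)$, write $\eta_z:=\eta(i-1,j)$ and $\zeta_z:=\zeta(i,j-1)$ for the two inputs at $z$. We first show that they are nearly independent.

\begin{lem}\label{lem:cov}
For all $z$ and all $a,b\in S$ we have $|\Cov(\eta_z^a,\zeta_z^b)|\le c/L$.
\end{lem}
\begin{proof}
By orthogonality of martingale differences, the covariance equals
\begin{align*}
	\sum_hp_h(1-p_h)\,\Ex\big[\,\Ex[\Df_h\eta_z^a|\F_{h-}]\ \Ex[\Df_h\zeta_z^b|\F_{h-}]\,\big].
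\end{align*}
The terms with $z(h)=z$ vanish. By \eqref{eq:local}, $\Df_h\eta_z=0$ unless an open path from $z(h)$ enters $z$ horizontally. That event is independent of $\F_{h-}$. A path of this kind with $k\ge1$ turns is determined by the antidiagonals of its first $k-1$ turns. So the event has probability at most
\begin{align*}
	\ind_{\{z(h)\text{ is in the row of }z\}}+\sum_{k\ge1}\frac{(2L)^{k-1}}{(k-1)!}\Big(\frac cL\Big)^k\le\ind_{\{z(h)\text{ is in the row of }z\}}+\frac cL.
\end{align*}
The same holds for $\zeta_z$, with the column in place of the row. Only $z$ lies in both, so the covariance is bounded by $\frac cL(2L\cdot\frac cL+L^2\cdot\frac c{L^2})$.
\end{proof}

Put $u^L:=\partial_y\h_1^L$ and $v^L:=\partial_x\h_2^L$. On $\square_z$, the function $u^L$ interpolates linearly in $x$ between $\eta_z$ and $\eta(z)$, and $v^L$ interpolates linearly in $y$ between $\zeta_z$ and $\zeta(z)$. If $z$ is unmarked, then $(u^L,v^L)=(\eta_z,\zeta_z)$ on $\square_z$ and $\chi_{z,r}=\eta_z^{r_1}\zeta_z^{r_2}$. Hence, on $\square_z$,
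\begin{align}
	\label{eq:micro}
	&\partial_{xy}\h^L=(\partial_xu^L,\partial_yv^L)=L\sum_r\nu_r\chi_{z,r}\omega_{z,r}=\sum_r\nu_r\big(Lp_{z,r}\chi_{z,r}+LM_{z,r}\big),\\
	\label{eq:drift}
	&Lp_{z,r}\chi_{z,r}=\beta_r\,(u^L)^{r_1}(v^L)^{r_2}+O\big(L^{-1}+\ind_{\{z\text{ marked}\}}\big).
\end{align}
Let $\bar u:=\Ex u^L$ and $\bar v:=\Ex v^L$. Taking expectations and using Lemma~\ref{lem:cov}, we get on $\square_z$
\begin{align}\label{eq:mean}
	(\partial_x\bar u,\partial_y\bar v)=\sum_r\nu_r\beta_r\bar u^{r_1}\bar v^{r_2}+O(L^{-1}),\qquad L\lambda_{z,r}=\beta_r\bar u^{r_1}\bar v^{r_2}+O(L^{-1}).
\end{align}
In particular, $\bar\h$ is regular.

\subsection{Proof of (a)}
Let $\bar u_0(y):=\bar u(0,y)$ and $\bar v_0(x):=\bar v(x,0)$. By the definition of $\delta$, the primitives of $\bar u_0-u_0$ and $\bar v_0-v_0$ are $O(\delta)$. Define
\begin{align*}
	\hat u:=\bar u_0(y)P_1(x,y),\qquad\hat v:=\bar v_0(x)P_2(x,y).
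\end{align*}
Since $\partial_x\hat u=\hat u\Gen_1(v)$, \eqref{eq:mean} gives
\begin{align*}
	\bar u-\hat u=\int_0^x\Big((\bar u-\hat u)\Gen_1(\bar v)+\hat u\Gen_1(\bar v-\hat v)+\hat u\Gen_1\big((\bar v_0-v_0)P_2\big)\Big)dx'+O(L^{-1}).
\end{align*}
The third term integrates $\bar v_0-v_0$ against a Lipschitz function of $x'$, so it is $O(\delta)$ after an integration by parts. A symmetric identity holds for $\bar v-\hat v$. The first two terms are absorbed in the norm \eqref{eq:weighted}, and we obtain
\begin{align}\label{eq:pointwise}
	|\bar u-\hat u|_\infty+|\bar v-\hat v|_\infty\le c\delta.
\end{align}
Similarly $\int_0^y(\bar u_0-u_0)P_1\,dy'$ and $\int_0^x(\bar v_0-v_0)P_2\,dx'$ are $O(\delta)$. Hence $|\bar\h-\h|_\infty\le c\delta$.

Now let $f:=\Sol_\h w$ and $\mu:=\osc_\delta w$, so that $\osc_\delta f+\delta|f|_\infty\le c\mu$. We have $\Sol_{\bar\h}w-f=\Sol_{\bar\h}\Lin_{\bar\h-\h}f$. By symmetry it suffices to show that $|\B(f,\bar\h-\h)|_\infty\le c\mu$. This amounts to bounding
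\begin{align*}
	\int_0^x\!\!\int_0^y\beta_r(\bar v-\hat v)^{r_2}\,\partial_yf_1^{r_1}\quad\text{and}\quad\int_0^x(\bar v_0-v_0)^b(x')\,g(x')\,dx',
	\quad\text{where }g(x'):=\int_0^y\big(\beta_r(P_2)_{br_2}\,\partial_yf_1^{r_1}\big)(x',y')\,dy'.
\end{align*}
In the first integral, the function $\beta_r(\bar v-\hat v)^{r_2}$ is Lipschitz in $y$ and is $O(\delta)$ by \eqref{eq:pointwise}. So Lemma~\ref{lem:pde}(c) bounds the inner integral by $c\mu$.

For the second, note that $|g|\le c|f|_\infty$. If $|x'-x''|\le\delta$, then replacing $f(x',\cdot)$ by $f(x'',\cdot)$ changes $g(x')$ by at most $c\mu$. The difference between the coefficients $\beta_r(P_2)_{br_2}$ at $x'$ and at $x''$ is $O(\delta)$ and Lipschitz in $y$, so it contributes at most $c\mu$ by Lemma~\ref{lem:pde}(c). Thus $\osc_\delta g\le c\mu$. A last application of Lemma~\ref{lem:pde}(c), with $\varphi$ the primitive of $(\bar v_0-v_0)^b$, completes the proof.

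\subsection{Proof of (b)}
The functions $k_r^{ab}:=\beta_r(P_1)_{ar_1}(P_2)_{br_2}$ are nonnegative and Lipschitz, and
\begin{align*}
	\beta_ru^{r_1}v^{r_2}=\sum_{a,b}u_0^a(y)v_0^b(x)k_r^{ab}(x,y).
\end{align*}
Let $A^a(y):=\int_0^yu_0^a$ and $B^b(x):=\int_0^xv_0^b$. For $s,t\in[0,1]$ define the generalized inverses $X^b(s):=1\wedge\inf\{x:B^b(x)\ge s\}$ and $Y^a(t):=1\wedge\inf\{y:A^a(y)\ge t\}$. With independent white noises $\xi_r^{ab}$, set
\begin{align*}
	W_r(x,y):=\sum_{a,b}\int_0^{B^b(x)}\!\!\int_0^{A^a(y)}\sqrt{k_r^{ab}(X^b(s),Y^a(t))}\ \xi_r^{ab}(ds,dt).
\end{align*}
A change of variables in the covariance shows that $\sum_r\nu_rW_r$ has the law of $\bW$, and we take it to be $\bW$.

Define $\widehat W_r$ by the same formula and with the same noises, but with $\bar u_0,\bar v_0$ in place of $u_0,v_0$. The functions $A^a,B^b$ change by at most $\delta$ uniformly. Their inverses therefore change by at most $\delta$ in $L^1[0,1]$. Since $(\sqrt k-\sqrt{k'})^2\le|k-k'|$, we get $\Ex|W_r(x,y)-\widehat W_r(x,y)|^2\le c\delta$.

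The rectangular increments of the fields $\sqrt L\,\widehat W_r$ over the cells $\square_z$ are independent, with variances $\hat\lambda_{z,r}=L\int_{\square_z}\beta_r\hat u^{r_1}\hat v^{r_2}$. Write them as $\hat\lambda_e^{1/2}G_e$ with independent standard Gaussians $G_e$, and set $Z_e:=\lambda_e^{1/2}G_e$. By \eqref{eq:mean} and \eqref{eq:pointwise}, $|\lambda_e-\hat\lambda_e|\le c\delta/L$. So at lattice points
\begin{align*}
	\Ex\Big|\I[Z]-\sum_r\nu_r\widehat W_r\Big|^2\le\frac cL\sum_e|\lambda_e-\hat\lambda_e|\le c\delta.
\end{align*}
Moving to a neighboring lattice point costs a variance $c/L\le c\delta$.

\subsection{Proof of (c)}
Let $\tilde\h:=\h^L-\bar\h$ and $\Q:=\B(\tilde\h,\tilde\h)$. Integrate \eqref{eq:micro}, insert \eqref{eq:drift}, and subtract the expectation. Since $\B$ is bilinear, the result is $\bU^L=\Lin_{\bar\h}\bU^L+\I[M]+\Err$, where $\Err\in C_0$ satisfies
\begin{align}\label{eq:Err}
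	|\Err(x,y)|\le\sqrt L\,|\Q(x,y)-\Ex\Q(x,y)|+cL^{-3/2}\Big(L+\sum_h\omega_h\Big).
\end{align}
The last term is at most $cK/\sqrt L$.

By \eqref{eq:micro} and \eqref{eq:local}, the function $f:=\Df_h\h^L\in C_0$ satisfies
\begin{align*}
	\int_0^1\!\!\int_0^1|\partial_{xy}f|\le\frac cL\sum_g|\Df_h(\chi_g\omega_g)|\le\frac{cK_h}L
\end{align*}
for either value of $\omega_h$. Hence $t_h=cK_h/L$ controls $\tilde\h(x,y)$. Lemmas~\ref{lem:cluster} and \ref{lem:conc}, with $\sum_h\rho_h\le LK$, give $\norm{\tilde\h(x,y)}_q\lesssim\ell^{5/2}/\sqrt L$. The supremum of $|\tilde\h|$ is attained at a lattice point, so $\norm{\,|\bU^L|_\infty}_q\lesssim\ell^{5/2}$.

Next, $\Df_h\Q=\B(f,\tilde\h|_{\omega_h=1})+\B(\tilde\h|_{\omega_h=0},f)$. We move the derivative off $\tilde\h$, integrating by parts in $x$ in the first term and in $y$ in the second. Each term is then bounded by $c|\tilde\h|_\infty\iint|\partial_{xy}f|$, with $\tilde\h$ evaluated at the indicated value of $\omega_h$. Therefore
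\begin{align}\label{eq:Qcontrol}
	t_h=cL^{-3/2}K_h|\bU^L|_\infty\quad\text{controls }\Q(x,y).
\end{align}
Lemma~\ref{lem:conc} and H\"older's inequality yield
\begin{align*}
	\norm{\Q(x,y)-\Ex\Q(x,y)}_q\lesssim\frac\ell L\,\big\Vert K^{3/2}|\bU^L|_\infty\big\Vert_q\lesssim\frac{\ell^5}L.
\end{align*}
The function $\Q$ is $c$-Lipschitz, so a maximum over lattice points gives the same bound for $|\Q-\Ex\Q|_\infty$. Inserting this in \eqref{eq:Err} completes the proof.\qed

\section{Proof of Proposition~\ref{prop:noise}}\label{sec:noise}
Put $Y:=\sum_eM_e\Delta_e$. Its covariance matrix is $\Sigma:=\sum_e\lambda_e\Delta_e\otimes\Delta_e$. For $t\in[0,1]$ and $\theta\in\R^d$ define
\begin{align*}
	\Sigma_t:=t\Sigma+\ell^4\,\mathrm{Id},\qquad t_*:=t+L^{-1},\qquad|\theta|_*^2:=\ip{\theta,\Sigma_1\theta}=\sum_e\lambda_e\ip{\Delta_e,\theta}^2+\ell^4|\theta|^2.
\end{align*}
Since $\Sigma\le cL\,\mathrm{Id}$, we have
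\begin{align}\label{eq:Ct}
	\Sigma_t\ge c^{-1}t_*\Sigma_1\qquad\text{and}\qquad\Sigma_t\ge\ell^4\,\mathrm{Id}.
\end{align}

Let $\omega^e$ be $\omega$ with the coordinate $e$ set to $1$, and let $\Df_e^+\Psi:=\Psi(\omega^e)-\Psi(\omega)$. Since $\chi_e$ does not depend on $\omega_e$, every function $\Psi$ of $\omega$ satisfies
\begin{align}\label{eq:stein}
	\Ex[M_e\Psi]=p_e\Ex[\chi_e\Df_e^+\Psi].
\end{align}
We have $|\Df_e^+M_e|\le1$. For $g\ne e$ we have $|\Df_e^+M_g|\le\rho_g|\Df_e^+\chi_g|\le\rho_g\ind_{\{e\lto g\}}$. Hence
\begin{align}\label{eq:J}
	J_e:=\Df_e^+Y=\sum_g(\Df_e^+M_g)\Delta_g\qquad\text{satisfies}\qquad|J_e|\le\sum_g|\Df_e^+M_g|\le K_e.
\end{align}

\subsection{Sums of local terms}
For $k\in\{1,2\}$ and $\alpha=(e_0,\ldots,e_k)\in E^{k+1}$, put
\begin{align*}
	\mu_\alpha:=p_{e_0}\chi_{e_0}\prod_{i=1}^k\Df_{e_0}^+M_{e_i}.
\end{align*}
The next lemma bounds sums of these terms by the actual variances $\lambda_e$, however small they are. This is why we need no nondegeneracy assumption.

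\begin{lem}\label{lem:local}
Let $\theta\in\R^d$ and $f_e:=|\ip{\Delta_e,\theta}|$. Let $\bv_\alpha$ be deterministic vectors in a Euclidean space with $|\bv_\alpha|\le f_{e_0}+\cdots+f_{e_k}$. Then $T:=\sum_\alpha\mu_\alpha\bv_\alpha$ and $Q:=\sum_\alpha|\mu_\alpha||\bv_\alpha|^2$ satisfy
\begin{align*}
	\norm Q_q\lesssim\ell^k|\theta|_*^2,\qquad\norm{T-\Ex T}_q\lesssim\ell^{k+2}|\theta|_*.
\end{align*}
\end{lem}
\begin{proof}
We start with $\Ex Q$. Fix $i\in\{0,\ldots,k\}$ and $g\in E$, and consider the sum of $|\mu_\alpha|$ over all $\alpha$ with $e_i=g$. By \eqref{eq:J}, the terms with $e_0=g$ contribute at most $p_g\chi_gK^k$. The others contribute at most
\begin{align*}
	K^{k-1}\rho_g\sum_{e\ne g}p_e\ind_{\{e\lto g\}}\big(\chi_g(\omega)+\chi_g(\omega^e)\big).
\end{align*}
Here $\rho_g\ind_{\{e\lto g\}}$ does not depend on $\omega_e$, and $K(\omega)\le K(\omega^e)$. Using $p_e\Ex[\Psi(\omega^e)]=\Ex[\omega_e\Psi]$, we see that the expectation of the last display is at most
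\begin{align*}
	\Ex\Big[K^{k-1}\rho_g\chi_g\sum_e\rho_e\ind_{\{e\lto g\}}\Big]\le\Ex[K^k\rho_g\chi_g].
\end{align*}
Now $\Ex[\rho_g\chi_g]=2p_g\Ex\chi_g\le4\lambda_g$. Splitting according to whether $K\le c\ell$, we get from Lemma~\ref{lem:cluster} that $\Ex[K^k\rho_g\chi_g]\le c\ell^k\lambda_g+L^{-2}$. Multiply by $f_g^2$ and sum over $g$ and $i$ to obtain
\begin{align}\label{eq:EQ}
	\Ex Q\le c\ell^k|\theta|_*^2.
\end{align}

Write $h\lto\alpha$ if $h\lto e_i$ for some $i$. This relation does not depend on $\omega_h$. If it fails, then $h\lto e_i$ also fails in the configuration $\omega^{e_0}$. Indeed, a newly opened path would turn at $z(e_0)$, and its initial part would give $h\lto e_0$ in $\omega$. By \eqref{eq:local}, it follows that $\Df_h\mu_\alpha=0$ unless $h\lto\alpha$. Therefore
\begin{align*}
	t_h:=\sum_{\alpha:\,h\lto\alpha}|\mu_\alpha||\bv_\alpha|
\end{align*}
controls $T$. To bound $t_h$, choose an entry $g$ of $\alpha$ with $h\lto g$. Then choose $e_0$, which either equals $g$ or satisfies $e_0\lto g$, and then the remaining entries. This gives
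\begin{align}\label{eq:touch}
	\sum_{\alpha:\,h\lto\alpha}|\mu_\alpha|\le cK^{k-1}\sum_{g:\,h\lto g}\rho_gK_g\le cK^{k+1}.
\end{align}
Also $\sum_h\rho_h\ind_{\{h\lto\alpha\}}\le3K$ and $|\bv_\alpha|\le3|\theta|$. Hence $t_h\le cK^{k+1}|\theta|$ and, by Cauchy--Schwarz, $\sum_h\rho_ht_h^2\le cK^{k+2}Q$. Lemmas~\ref{lem:cluster} and \ref{lem:conc} and H\"older's inequality now give
\begin{align}\label{eq:T}
	\norm{T-\Ex T}_q\lesssim\ell^{2+k/2}\norm Q_q^{1/2}+\ell^{k+2}|\theta|.
\end{align}
The same argument applies with $|\mu_\alpha|$ and $|\bv_\alpha|^2$ in place of $\mu_\alpha$ and $\bv_\alpha$. It gives
\begin{align*}
	\norm{Q-\Ex Q}_q\lesssim\ell^{2+k/2}|\theta|\,\norm Q_q^{1/2}+\ell^{k+2}|\theta|^2.
\end{align*}
Thus $\norm Q_q\lesssim\Ex Q+\ell^{k+4}|\theta|^2\lesssim\ell^k|\theta|_*^2$ by \eqref{eq:EQ}. Insert this in \eqref{eq:T}.
\end{proof}

Write $a\odot b:=\frac12(a\otimes b+b\otimes a)$, and set
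\begin{align*}
	N(\theta):=\sum_ep_e\chi_e\Big(\sum_g|\Df_e^+M_g|\,(f_e+f_g)\Big)^2.
\end{align*}
This quantity dominates both $\sum_ep_e\chi_e\ip{J_e,\theta}^2$ and $\sum_ep_e\chi_e|(\Delta_e\odot J_e)\theta|^2$. By Cauchy--Schwarz and \eqref{eq:J}, $N(\theta)\le KQ$, where $Q$ is formed with $k=1$ and $\bv_{(e,g)}=f_e+f_g$. Consequently
\begin{align}\label{eq:N}
	\norm{N(\theta)}_q\lesssim\ell^2|\theta|_*^2.
\end{align}

\subsection{The interpolation}
Let $G,G'$ be standard Gaussian vectors in $\R^d$, independent of each other and of $\omega$. Set
\begin{align*}
	X_t:=\sqrt{1-t}\,Y+(\Sigma_t/2)^{1/2}(G+G').
\end{align*}
We will use $G$ to absorb the jumps $J_e$, and $G'$ to integrate by parts. Write $A:B:=\sum_{i,j}A_{ij}B_{ij}$. For $F\in C_c^\infty(\R^d)$ and $0<t<1$,
\begin{align*}
	\frac d{dt}\Ex F(X_t)=\frac12\Ex[\Sigma:\nabla^2F(X_t)]-\frac1{2\sqrt{1-t}}\Ex\ip{Y,\nabla F(X_t)}.
\end{align*}
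By \eqref{eq:stein},
\begin{align*}
	\frac{\Ex\ip{Y,\nabla F(X_t)}}{\sqrt{1-t}}=\sum_ep_e\int_0^1\Ex\big[\chi_e\,(\Delta_e\odot J_e):\nabla^2F(X_t+s\sqrt{1-t}\,J_e)\big]ds.
\end{align*}
The shift in the argument of $F$ is a shift of $G$ by $sb_e$, where $b_e:=\sqrt{2(1-t)}\,\Sigma_t^{-1/2}J_e$. Given $\omega$, we remove it by a change of variables. The result is
\begin{align}\label{eq:interp}
	\frac d{dt}\Ex F(X_t)=\frac12\Ex[A_t:\nabla^2F(X_t)],\qquad
	A_t:=\Sigma-\sum_ep_e\chi_e\,(\Delta_e\odot J_e)\int_0^1e^{s\ip{b_e,G}-s^2|b_e|^2/2}\,ds.
\end{align}
The matrix $A_t$ is symmetric and does not depend on $G'$. Let $\Good:=\{K\le c(m)\ell\}$, with $c(m)$ so large that $\Ex[K\ind_{\Good^c}]\le L^{-m-1}$.

\begin{lem}\label{lem:A}
For all $\theta\in\R^d$ and $t\in(0,1)$ we have $\norm{\ind_\Good A_t\theta}_q\lesssim(\ell^3+\ell^{5/2}t_*^{-1/2})\,|\theta|_*$.
\end{lem}
\begin{proof}
Put $\bv_{eg}:=(\Delta_e\odot\Delta_g)\theta$, so that $|\bv_{eg}|\le f_e+f_g$. Define
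\begin{align*}
	a_e:=(\Delta_e\odot J_e)\theta=\sum_g(\Df_e^+M_g)\bv_{eg},\qquad T_n:=\sum_ep_e\chi_e\,a_e\otimes b_e^{\otimes n}.
\end{align*}
Condition on $\omega$, and expand the exponential in \eqref{eq:interp} in Hermite polynomials of $G$. The constant term of $A_t\theta$ is $\Sigma\theta-T_0$. The component of degree $n\ge1$ has $L^2$ norm $\sqrt{n!}\,|T_n|/(n+1)!$. By Gaussian hypercontractivity, its $L^q$ norm is at most $q^{n/2}$ times as large. This holds for vector-valued functions too, since the Ornstein--Uhlenbeck semigroup is positive. So
\begin{align}\label{eq:chaos}
	\norm{\ind_\Good A_t\theta}_q\le\norm{T_0-\Sigma\theta}_q+\sum_{n\ge1}\frac{q^{n/2}}{\sqrt{n!}}\norm{\ind_\Good T_n}_q.
\end{align}

\emph{The term $n=0$.} Applying \eqref{eq:stein} to $\Psi=Y$ gives $\Sigma=\sum_ep_e\Ex[\chi_e\Delta_e\otimes J_e]$, and hence $\Ex T_0=\Sigma\theta$. Lemma~\ref{lem:local} with $k=1$ yields $\norm{T_0-\Sigma\theta}_q\lesssim\ell^3|\theta|_*$.

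\emph{The term $n=1$.} We have
\begin{align*}
	T_1=\sqrt{2(1-t)}\sum_{\alpha=(e,g,g')}\mu_\alpha\,\bv_{eg}\otimes\Sigma_t^{-1/2}\Delta_{g'},\qquad|\Sigma_t^{-1/2}\Delta_{g'}|\le\ell^{-2}.
\end{align*}
Lemma~\ref{lem:local} with $k=2$ gives $\norm{T_1-\Ex T_1}_q\lesssim\ell^2|\theta|_*$. To bound the mean, take a matrix $B$ with $|B|=1$ and rows $B_i$. By Cauchy--Schwarz, \eqref{eq:N} and \eqref{eq:Ct},
\begin{align*}
	|\Ex T_1:B|^2=\Big|\Ex\sum_ep_e\chi_e\ip{a_e,Bb_e}\Big|^2\le\Ex N(\theta)\cdot2\sum_i\Ex N(\Sigma_t^{-1/2}B_i)\lesssim\ell^2|\theta|_*^2\cdot\frac{\ell^2}{t_*}.
\end{align*}
Therefore $\sqrt q\,\norm{T_1}_q\lesssim\ell^{5/2}t_*^{-1/2}|\theta|_*$.

\emph{The terms $n\ge2$.} Let $\Gamma:=\max_e\sum_{e'}p_{e'}\chi_{e'}\ip{b_e,b_{e'}}^2$. Using $2|\ip{a_e,a_{e'}}|\le|a_e|^2+|a_{e'}|^2$, we get
\begin{align*}
	|T_n|^2=\sum_{e,e'}p_e\chi_e\,p_{e'}\chi_{e'}\ip{a_e,a_{e'}}\ip{b_e,b_{e'}}^n\le N(\theta)\,\Gamma\,\max_e|b_e|^{2(n-2)}.
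\end{align*}
Since $\ip{b_e,b_{e'}}=2(1-t)\sum_g(\Df_e^+M_g)\ip{\Sigma_t^{-1}\Delta_g,J_{e'}}$, Cauchy--Schwarz and \eqref{eq:J} give $\Gamma\le4K^2\max_gN(\Sigma_t^{-1}\Delta_g)$. The maximum is over $|E|$ deterministic vectors, and $|\Sigma_t^{-1}\Delta_g|_*^2\le c/(t_*\ell^4)$ by \eqref{eq:Ct}. So \eqref{eq:N} gives $\norm{\ind_\Good\Gamma}_q\lesssim1/t_*$. On $\Good$ we also have $\sqrt q\,|b_e|\le\sqrt{2q}\,K\ell^{-2}\le c(m)$. The terms $n\ge2$ in \eqref{eq:chaos} thus add up to at most
\begin{align*}
	q\,\norm{N(\theta)}_q^{1/2}\,\norm{\ind_\Good\Gamma}_q^{1/2}\sum_{n\ge2}\frac{c(m)^{n-2}}{\sqrt{n!}}\lesssim\ell^2t_*^{-1/2}|\theta|_*.
\end{align*}
Adding the three contributions proves the lemma.
\end{proof}

\subsection{The velocity field and its flow}
Since $\nabla^2F$ is symmetric, we may replace $\frac12A_t$ in \eqref{eq:interp} by any matrix with the same symmetric part. Let $\Pi_n$ be the spectral projection of $\Sigma_1$ for the interval $[4^n,4^{n+1})$, and put
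\begin{align*}
	\Pi_n^-:=\tfrac12\Pi_n+\sum_{n'<n}\Pi_{n'},\qquad A_t^\triangle:=\sum_n\Pi_n^-A_t\Pi_n,\qquad V_t:=\sqrt2\,A_t^\triangle\,\Sigma_t^{-1/2}G'.
\end{align*}
Then $A_t^\triangle+(A_t^\triangle)^{\mathsf T}=A_t$. Gaussian integration by parts in $G'$ turns \eqref{eq:interp} into
\begin{align}\label{eq:cont}
	\frac d{dt}\Ex F(X_t)=\Ex[A_t^\triangle:\nabla^2F(X_t)]=\Ex\ip{V_t,\nabla F(X_t)}.
\end{align}

Fix a unit vector $\theta$. Given $(\omega,G)$, the variable $\ip{\theta,V_t}$ is a centered Gaussian. The $\Pi_n$ commute with $\Sigma_t$, so by \eqref{eq:Ct} its variance is
\begin{align*}
	2\sum_n|\Sigma_t^{-1/2}\Pi_nA_t\Pi_n^-\theta|^2\le\frac c{t_*}\sum_n4^{-n}|A_t\Pi_n^-\theta|^2.
\end{align*}
The purpose of the truncation is the inequality
\begin{align*}
	\sum_n4^{-n}|\Pi_n^-\theta|_*^2\le\sum_n\sum_{n'\le n}4^{n'+1-n}|\Pi_{n'}\theta|^2\le\frac{16}3.
\end{align*}
Together with Lemma~\ref{lem:A} and the triangle inequality in $L^{q/2}$, it gives
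\begin{align*}
	e\,\norm{\ind_\Good\ip{\theta,V_t}}_q\le\kappa_t:=c(m)\big(\ell^{7/2}t_*^{-1/2}+\ell^3t_*^{-1}\big),
\end{align*}
where we take $c(m)\ge1$. Off $\Good$ a crude bound suffices. The exponential in \eqref{eq:interp} has conditional mean one and $|A_t^\triangle|\le|A_t|$, so $\Ex[\,|V_t|\,|\,\omega]\le\sqrt2\,\Ex[\,|A_t|\,|\,\omega]\le cLK$. Using $(x-\kappa)_+\le x^q/\kappa^{q-1}$ on $\Good$, we conclude that
\begin{align}\label{eq:Vtail}
	\Ex\big(|\ip{\theta,V_t}|-\kappa_t\big)_+\le(\kappa_t+c)L^{-m},\qquad\text{and}\qquad1\le\kappa:=\int_0^1\kappa_t\,dt\lesssim\ell^4.
\end{align}

We now use the superposition principle \cite[Theorem~8.2.1]{AGS08}. It concerns a weakly continuous family $(\mathsf m_t)_{t\in[0,1]}$ of probability measures on $\R^d$ that solves $\partial_t\mathsf m_t+\nabla\cdot(\mathsf v_t\mathsf m_t)=0$ in the sense of distributions, for a Borel field $\mathsf v$ with $\int_0^1\int|\mathsf v_t|^2d\mathsf m_t\,dt<\infty$. It provides a random absolutely continuous curve $\gamma$ such that $\gamma_t$ has law $\mathsf m_t$ for every $t$, and $\dot\gamma_t=\mathsf v_t(\gamma_t)$ for almost every $t$.

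By \eqref{eq:cont}, this applies to the laws of $X_t$, with $\mathsf v_t(x):=\Ex[V_t|X_t=x]$. The integrability condition holds because $\omega$ takes finitely many values and $\Sigma_t\ge\mathrm{Id}$. The curve depends on neither $\theta$ nor $m$. By Jensen's inequality and \eqref{eq:Vtail},
\begin{align*}
	\Ex\big(|\ip{\theta,\gamma_1-\gamma_0}|-\kappa\big)_+\le\int_0^1\Ex\big(|\ip{\theta,\mathsf v_t(X_t)}|-\kappa_t\big)_+dt\le(\kappa+c)L^{-m}.
\end{align*}
Hence $\Pr[\,|\ip{\theta,\gamma_1-\gamma_0}|>2\kappa]\le cL^{-m}$.

Finally, $\gamma_0$ has the law of $Y+\ell^2G_0$ and $\gamma_1$ has the law of $\sum_eZ_e\Delta_e+\ell^2G_1$, where $G_0,G_1$ are standard Gaussian vectors independent of $\omega$ and of $Z$, respectively. By the gluing lemma we can realize $(\omega,G_0)$, $(\gamma_0,\gamma_1)$ and $(Z,G_1)$ on one probability space, so that both identities hold almost surely. Then
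\begin{align*}
	\sum_e(M_e-Z_e)\ip{\Delta_e,\theta}=\ip{\theta,\gamma_0-\gamma_1}-\ell^2\ip{\theta,G_0}+\ell^2\ip{\theta,G_1}.
\end{align*}
The last two terms are $\lesssim\ell^{5/2}$ outside an event of probability $cL^{-m}$. This proves the proposition.\qed

\section{Proof of Theorem~\ref{thm:point}}
In this section the constants may depend on $\Lambda$ and $\sigma_0$. We repeat the linearization in $L^2(\Pr)$, with the local variables $K_h$ in place of their maximum $K$.

Apply Proposition~\ref{prop:lin}(c) and \eqref{eq:MZ} with $m=4$. They show that $|\bU^L|_\infty\le c(1+|\I[Z]|_\infty)$ outside an event of probability $cL^{-4}$. The variable $|\I[Z]|_\infty$ has bounded moments, by the Gaussian bounds used for \eqref{eq:gauss}, and $|\bU^L|_\infty\le c\sqrt L$ always. Hence $\Ex|\bU^L|_\infty^8\le c$. Also $\norm{\sum_h\rho_h}_2\le cL$. By \eqref{eq:Qcontrol}, the variance bound of Lemma~\ref{lem:conc}, and Lemma~\ref{lem:cluster},
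\begin{align*}
	\Ex|\Q(x,y)-\Ex\Q(x,y)|^2\le cL^{-3}\sum_h\Ex\big[\rho_h(K_h^4+|\bU^L|_\infty^4)\big]\le cL^{-2}.
\end{align*}
So \eqref{eq:Err} gives $\norm{\Err(x,y)}_2\le c/\sqrt L$ for all $(x,y)$.

Define real numbers $\Delta_e$ by $\Lambda\Sol_{\bar\h}\I[a]=L^{-1/2}\sum_ea_e\Delta_e$. By Lemma~\ref{lem:pde}(b), $|\Delta_e|\le c$. Put $Y:=\sum_eM_e\Delta_e$ and $\sigma^2:=\Var Y\le cL$. The proofs of Lemma~\ref{lem:pde}(b),(c) and of the last bound in Proposition~\ref{prop:lin}(a) use only linearity and the triangle inequality. They remain valid for random fields when $|\cdot|$ is replaced by $\norm\cdot_2$. In that norm $\osc_\delta\bW\le c\sqrt\delta$. Together with Proposition~\ref{prop:lin}(b), this gives
\begin{align}\label{eq:L2}
	\big\Vert\Lambda\bU^L-L^{-1/2}Y\big\Vert_2\le\frac c{\sqrt L},\qquad\Big\Vert\Lambda\bU-L^{-1/2}\sum_eZ_e\Delta_e\Big\Vert_2\le c\sqrt\delta.
\end{align}
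In particular $\Lambda\bU^L$ and $\Lambda\bU$ are bounded in $L^2$, so we may assume that $\delta$ is small. Then \eqref{eq:L2} gives $\sigma^2\ge L/c$. It remains to show that $Y/\sigma$ is within $c/\sqrt L$ of a standard Gaussian in $d_{\mathrm W}$.

By Stein's lemma \cite[Lemma~2.4]{CGS11}, that distance is at most the supremum of $|\Ex[F'(Y/\sigma)-(Y/\sigma)F(Y/\sigma)]|$ over functions with $|F'|\le1$ and $|F''|\le2$. Let $J_e:=\Df_e^+Y$ and
\begin{align*}
	T:=\sum_ep_e\chi_e\Delta_eJ_e=\sum_{e,g}\mu_{(e,g)}\Delta_e\Delta_g.
\end{align*}
By \eqref{eq:stein}, $\Ex T=\sigma^2$. By \eqref{eq:stein} and Taylor's formula, the supremum is at most
\begin{align*}
	\sigma^{-2}\sqrt{\Var T}+c\,\sigma^{-3}\sum_ep_e\Ex J_e^2.
\end{align*}
The second term is at most $c/\sqrt L$, because $|J_e|\le cK_e$. For the first, \eqref{eq:touch} with $k=1$ shows that $t_h=c\sum_{g:\,h\lto g}\rho_gK_g$ controls $T$. Lemma~\ref{lem:conc}, Cauchy--Schwarz and Lemma~\ref{lem:cluster} give
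\begin{align*}
	\Var T\le c\,\Ex\sum_{h\lto g}\rho_h\rho_gK_hK_g^2\le c\,\Ex\sum_{h\lto g}\rho_h\rho_g(K_h^3+K_g^3)\le c\sum_h\Ex[\rho_hK_h^4]\le cL.
\end{align*}
So the first term is also at most $c/\sqrt L$. With \eqref{eq:L2} and $\delta\ge1/L$, this proves the theorem.\qed

\end{document}
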